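\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\kk}{\Bbbk}
\newcommand{\be}{\mathbf e}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{introeg}{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Relative Positions of Tropical Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
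Brandt, Eur, and Zhang characterized containment of tropical linear spaces by Pl\"ucker relations, by an exchange property, and by polytope subdivisions. We extend their correspondence from containment to every incidence condition $\dim(V\cap V')\geq k$, and show that the shortest relations suffice. The main tool is a Grassmann dimension formula for tropical linear spaces. We then classify the relative positions of two complete tropical flags: they are the alternating sign matrices, all of which occur. Finally, we determine for which ranks an incidence of realizable tropical linear spaces must come from a common subspace.
\end{abstract}

\maketitle

\section{Introduction}

The relative position of two subspaces $V,V'\subseteq\kk^{[n]}$ of dimensions $r$ and $s$ is the number $\dim(V\cap V')$. The conditions $\dim(V\cap V')\geq k$ cut out the $GL_n$-orbit closures in $Gr(r;n)\times Gr(s;n)$. When $r\leq s$, the smallest of these is the flag variety $Fl(r,s;n)$, for which $k=r$. Its tropical analogue is described by the main theorem of Brandt, Eur, and Zhang \cite[Theorem A]{BEZ21}. For valuated matroids $\mu$ and $\nu$ whose underlying matroids form a flag matroid, that theorem equates
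\begin{enumerate}[label=(\alph*)]
\item the tropical incidence-Pl\"ucker relations,
\item the exchange property defining valuated matroid quotients,
\item the condition that $(\mu,\nu)$ induces a subdivision into flag matroid polytopes, and
\item the containment $L(\mu)\subseteq L(\nu)$ of tropical linear spaces.
\end{enumerate}
Longer flags are obtained by imposing these conditions on pairs.

We prove such a correspondence for every $k$. Here $L(\mu)\subseteq\TT^{[n]}$ is the affine cone over the projective tropical linear space of $\mu$. Subsets of $\TT^{[n]}$ \textbf{meet} if they share a vector other than $(\infty,\ldots,\infty)$. A tropical sum \textbf{vanishes} if its minimum is $\infty$ or is attained at least twice.

\begin{maintheorem}\label{thm:A}
Let $\mu$ and $\nu$ be valuated matroids on $[n]$ of ranks $r$ and $s$, with underlying matroids $M$ and $N$. Let $1\leq k\leq\min(r,s)$, and put $t=r-k+1$. The following are equivalent.
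\begin{enumerate}
\item[(a)] For all $I\in\binom{[n]}{k-1}$ and $J\in\binom{[n]}{s+t}$, the following sum vanishes:
\begin{equation}\label{eq:IP}\tag{IP$_k$}
\bigoplus_{X\subseteq J\setminus I,\ |X|=t}\mu(I\cup X)\odot\nu(J\setminus X).
\end{equation}
\item[(a$'$)] The sums \eqref{eq:IP} with $I\subseteq J$ vanish, and $M$ and $N$ have a common independent set of size $k$.
\item[(b)] For all bases $A$ of $M$ and $B$ of $N$, and every $t$-subset $X\subseteq A\setminus B$, there are nonempty sets $X'\subseteq X$ and $Y\subseteq B\setminus A$ of equal size with
\[
\mu(A)+\nu(B)\geq\mu((A\setminus X')\cup Y)+\nu((B\setminus Y)\cup X').
\]
\item[(c)] For each face $Q(M')+Q(N')$ of the mixed subdivision induced by $(\mu,\nu)$, every $(k-1)$-subset of $[n]$ lies in a common proper flat of $M'$ and $N'$.
\item[(d)] The set $L(\mu)\cap L(\nu)$ meets every tropical linear space of codimension $k-1$.
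\item[(e)] The tropical span $L(\mu)\oplus L(\nu)$ has dimension at most $r+s-k$.
\end{enumerate}
\end{maintheorem}

For $k=r\leq s$, conditions (a)--(d) are those of \cite{BEZ21}; see Remark~\ref{rem:flagcase}. Condition (a$'$) strengthens their theorem in that case too, since it uses only the shortest relations and a single nested pair of bases. We write $\kappa(\mu,\nu)$ for the largest $k$ for which the conditions hold, and set $\kappa(\mu,\nu)=0$ if there is none.

\begin{introeg}
Consider the two tropical lines in the tropical projective plane with vertices $(0,0,0)$ and $(1,0,0)$. They are distinct, and they overlap in the ray $\{(u,0,0)\mid u\geq1\}$. They have $\kappa=1$, although the cone over their intersection has dimension $2$. Thus (d) cannot be replaced by a bound on the dimension of the intersection. Now mark $(1,0,0)$ on the first line and $(2,0,0)$ on the second. This gives two flags in which each point lies on both lines, while the points differ and the lines differ. No two flags over a field are in this position. The values of $\kappa$ are the corner sums of the matrix
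\[
\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix}.
\]
\end{introeg}

We deduce Theorem~\ref{thm:A} from a result on any number of tropical linear spaces. The \textbf{rank} $\rk Z$ of an intersection $Z$ of tropical linear spaces is the largest $k$ such that $Z$ meets every tropical linear space of codimension less than $k$. For generic $x\in\RR^{[n]}$, let $B_\mu(x)$ be the basis $B$ minimizing $\mu(B)-\langle x,\be_B\rangle$.

\begin{maintheorem}\label{thm:B}
Let $\mu_1,\ldots,\mu_l$ be valuated matroids on $[n]$, and let $x$ range over generic vectors.
\begin{enumerate}[label=(\roman*)]
\item We have $\rk\bigcap_iL(\mu_i)=\min_x|\bigcap_iB_{\mu_i}(x)|$. The rank can be computed using only coordinate subspaces.
\item We have $\dim\bigoplus_iL(\mu_i)=\max_x|\bigcup_iB_{\mu_i}(x)|$. This number is also the largest size of a set carrying a non-vanishing Laplace expansion (Definition~\ref{def:laplace}).
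\end{enumerate}
In particular, any two valuated matroids of ranks $r$ and $s$ satisfy the Grassmann formula
\[
\rk\big(L(\mu)\cap L(\nu)\big)+\dim\big(L(\mu)\oplus L(\nu)\big)=r+s.
\]
\end{maintheorem}

The \textbf{relative position} of two valuated flag matroids $\bmu$ and $\bnu$ is the array $(\kappa(\mu_i,\nu_j))_{i,j}$, where constituents are indexed by their ranks. For complete flags over a field, the analogous arrays are the corner sums of permutation matrices. We determine all the tropical ones.

\begin{maintheorem}\label{thm:C}
The relative positions of pairs of complete valuated flag matroids on $[n]$ are exactly the corner sum arrays of $n\times n$ alternating sign matrices. They all occur with uniform underlying matroids and with one fixed flag $\bmu$. For partial flags of any given ranks, the relative positions are exactly the restrictions of these arrays.
\end{maintheorem}

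One might hope to strengthen (d) by asking that $L(\mu)\cap L(\nu)$ contain a tropical linear space of rank $k$. Our last result shows when this is possible.

\begin{maintheorem}\label{thm:D}
Let $r,s\leq n$ and $1\leq k\leq\min(r,s)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Any two valuated matroids on $[n]$ of ranks $r$ and $s$, each realizable over $\kk$, with $\kappa\geq k$, have a common quotient of rank $k$.
\item We have $k=1$, or $k=\min(r,s)$, or $k\leq r+s-n+1$.
\end{enumerate}
When $k=1$ or $k=\min(r,s)$, statement (i) holds without the realizability assumption.
\end{maintheorem}

We make no claim about non-realizable pairs in the remaining range $k\leq r+s-n+1$.

\subsection{Previous works}
For loopless matroids, the equivalence of containment with the incidence relations goes back to Haque \cite{Haq12}. The theorem of \cite{BEZ21} has since been developed for matroids with coefficients \cite{JL24}, M-convex functions \cite{BLS26}, and positive flags \cite{JLLO23,BEW24,Ola23}. These works concern containment. In the generic case $k=r+s-n$, one has Speyer's stable intersection \cite{Spe08}. Three-term incidence relations suffice for consecutive ranks (see \cite{JLLO23}), and Olarte asked whether the shortest relations suffice in general \cite[Question 3]{Ola23}. Corollary~\ref{cor:short} answers the part of that question that does not involve positivity.

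Wang \cite{Wan24} proved that two lines in a tropical plane meet. He also showed that two codimension-one subspaces of a tropical linear space need not share a subspace of codimension two, which already rules out the strengthening of (d) in general. Eur \cite{Eur26} showed that a partial tropical flag need not extend to a complete one, so the last assertion of Theorem~\ref{thm:C} cannot be proved by completing the flags.

When every $\mu_i$ has rank one, Theorem~\ref{thm:B}(ii) is the description of tropical rank by Develin, Santos, and Sturmfels \cite[Theorem 4.2]{DSS05}. Our rank of an intersection is modeled on the Baker--Norine rank of a tropical module; see \cite{CDI25}. Proposition~\ref{prop:meet} is a form of the duality for tropical linear systems in \cite{AGG12,GP18}, and Proposition~\ref{prop:laplace} is a strict form of Murota's weight splitting \cite{Mur96}. We include proofs of both.

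\subsection{Organization}
Section~\ref{sec:prelim} recalls valuated matroids and alternating sign matrices. We prove Theorem~\ref{thm:B} in \S\ref{sec:spans}, Theorems~\ref{thm:A} and \ref{thm:C} in \S\ref{sec:incidence}, and Theorem~\ref{thm:D} in \S\ref{sec:real}.

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, and $\be_S$ for the indicator vector of $S$. The semifield $\TT=\RR\cup\{\infty\}$ has operations $\oplus=\min$ and $\odot=+$. Inequalities between vectors are coordinatewise. The base polytope of a matroid $M$ is $Q(M)$. We fix an algebraically closed field $\kk$ with a surjective valuation $\val:\kk\to\TT$, and an element $\tau\in\kk$ of valuation $1$.

\section{Preliminaries}\label{sec:prelim}

In \S\ref{subsec:valmat} we state the results on valuated matroids that we use. In \S\ref{subsec:optimal} we read off optimal bases from tropical linear spaces. In \S\ref{subsec:asm} we recall two encodings of alternating sign matrices.

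\subsection{Valuated matroids and tropical linear spaces}\label{subsec:valmat}

Let $r\leq s$, and let $\mu:\binom{[n]}r\to\TT$ and $\nu:\binom{[n]}s\to\TT$ be not identically $\infty$. Suppose that whenever $\mu(I)+\nu(J)<\infty$ and $e\in I\setminus J$, some $f\in J\setminus I$ satisfies
\begin{equation}\label{eq:exch}
\mu(I)+\nu(J)\geq\mu(I\setminus e\cup f)+\nu(J\setminus f\cup e).
\end{equation}
If this holds with $\nu=\mu$, then $\mu$ is a \textbf{valuated matroid} of rank $r$. Its finite values occur on the bases of its \textbf{underlying matroid}. If it holds for two valuated matroids, then $\mu$ is a \textbf{quotient} of $\nu$. A \textbf{valuated flag matroid} is a sequence of valuated matroids of increasing ranks, each a quotient of the later ones. It is \textbf{complete} if all ranks $0,\ldots,n$ occur. We regard a matroid as a valuated matroid with values $0$ and $\infty$.

For $J\in\binom{[n]}{r+1}$, the \textbf{circuit} $C_\mu(J)\in\TT^{[n]}$ has entries $\mu(J\setminus e)$ for $e\in J$, and $\infty$ elsewhere. For $I\in\binom{[n]}{r-1}$, the \textbf{cocircuit} $C^*_\mu(I)$ has entries $\mu(I\cup e)$ for $e\notin I$, and $\infty$ elsewhere. The \textbf{tropical linear space} $L(\mu)$ consists of the $y\in\TT^{[n]}$ for which $\bigoplus_eC_e\odot y_e$ vanishes for every circuit $C$. It has rank $r$ and codimension $n-r$. For example, the \textbf{coordinate subspace} $\{y\mid y_e=\infty\text{ for }e\in S\}$ comes from the matroid whose only basis is $[n]\setminus S$.

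\begin{thm}\label{thm:facts}
Let $\mu$ and $\nu$ be valuated matroids on $[n]$.
\begin{enumerate}
\item \cite[Theorem 3.1.3]{BEZ21} For $x\in\RR^{[n]}$, the minimizers of $\mu(B)-\langle x,\be_B\rangle$ are the bases of a matroid $\mu^x$.
\item \cite[Theorem 3.8]{MT01}, \cite[Theorem B]{BEZ21} The space $L(\mu)$ is the tropical span of the cocircuits of $\mu$.
\item \cite[Theorem 4.3.1]{BEZ21} If $\rk\mu\leq\rk\nu$, then $\mu$ is a quotient of $\nu$ if and only if $L(\mu)\subseteq L(\nu)$.
\item \cite[\S4.3 and Theorems 3.2.3, 6.2.15]{MS15} The valuations of the Pl\"ucker coordinates of a subspace $V\subseteq\kk^{[n]}$ form a valuated matroid $\mu(V)$, and $L(\mu(V))=\val(V)$.
\end{enumerate}
\end{thm}

Valuated matroids of the form $\mu(V)$ are \textbf{realizable over $\kk$}.

\subsection{Optimal bases}\label{subsec:optimal}

Let $\mu_1,\ldots,\mu_l$ have underlying matroids $M_1,\ldots,M_l$. The \textbf{mixed subdivision} of $\sum_iQ(M_i)$ that they induce has faces $\sum_iQ(\mu_i^x)$ for $x\in\RR^{[n]}$. A vector $x$ is \textbf{generic} if each valuated matroid $\mu$ under consideration has a unique optimal basis $B_\mu(x)$, that is, if $\mu^x$ has only one basis. Generic vectors form a dense open set on which $B_\mu$ is locally constant. The vertices of the mixed subdivision are the points $\sum_i\be_{B_{\mu_i}(x)}$ for generic $x$.

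The next lemma is a version of the familiar description of the projection onto a tropical linear space; compare \cite{Rin13}.

\begin{lem}\label{lem:touch}
Let $x$ be generic, and let $e\in[n]$.
\begin{enumerate}
\item If $e\in B_\mu(x)$, then some $y\in L(\mu)$ has $y_e=x_e$ and $y_f>x_f$ for all $f\neq e$.
\item If some $y\in L(\mu)$ has $y\geq x$ and $y_e=x_e$, then $e\in B_\mu(x)$.
\end{enumerate}
In particular, $L(\mu)\subseteq L(\nu)$ implies $B_\mu(x)\subseteq B_\nu(x)$.
\end{lem}

\begin{proof}
Write $B=B_\mu(x)$. For (1), let $y$ be the multiple of $C^*_\mu(B\setminus e)$ with $y_e=x_e$. It is infinite on $B\setminus e$. For $f\notin B$ we have $y_f=\mu(B\setminus e\cup f)-\mu(B)+x_e$, which exceeds $x_f$ because $B$ is the unique optimum.

For (2), suppose $e\notin B$. The sum given by the circuit $C_\mu(B\cup e)$ vanishes at $y$ and has the finite term $\mu(B)+x_e$. Hence some $f\in B$ satisfies $\mu(B\setminus f\cup e)+y_f\leq\mu(B)+x_e$. Since $y_f\geq x_f$, the basis $B\setminus f\cup e$ is also optimal, a contradiction.
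\end{proof}

\subsection{Alternating sign matrices}\label{subsec:asm}

An \textbf{alternating sign matrix} is an $n\times n$ matrix with entries in $\{0,1,-1\}$ such that the nonzero entries of each row and each column alternate in sign, starting and ending with $1$. Its \textbf{corner sum array} $(K_{ij})_{0\leq i,j\leq n}$ records the sum of the entries in the first $i$ rows and first $j$ columns. By \cite{RR86}, this identifies alternating sign matrices with the integer arrays satisfying
\begin{equation}\label{eq:corner}
K_{i0}=K_{0i}=0,\qquad K_{in}=K_{ni}=i,\qquad K_{ij}-K_{i-1,j}\in\{0,1\},\qquad K_{ij}-K_{i,j-1}\in\{0,1\}.
\end{equation}
These conditions are preserved by entrywise minima.

Given such an array, put $T_j=\{i\mid K_{ij}-K_{i-1,j}=1\}$, and list its elements as $T_j(1)<\cdots<T_j(j)$. Then \eqref{eq:corner} gives
\begin{equation}\label{eq:interlace}
K_{ij}=|T_j\cap[i]|\qquad\text{and}\qquad T_{j+1}(a)\leq T_j(a)\leq T_{j+1}(a+1).
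\end{equation}
The sets $T_j$ form the \textbf{monotone triangle} of the matrix.

\section{Intersections and spans of tropical linear spaces}\label{sec:spans}

We prove the first part of Theorem~\ref{thm:B} in \S\ref{subsec:intersections} and the second in \S\ref{subsec:spans}. Throughout, $\mu_1,\ldots,\mu_l$ are valuated matroids on $[n]$ of ranks $r_1,\ldots,r_l$. We abbreviate $L_i=L(\mu_i)$ and $B_i(x)=B_{\mu_i}(x)$.

\subsection{Intersections}\label{subsec:intersections}

\begin{prop}\label{prop:meet}
The spaces $L_1,\ldots,L_l$ meet if and only if $\bigcap_iB_i(x)\neq\emptyset$ for every generic $x$.
\end{prop}

\begin{proof}
Suppose $y\neq(\infty,\ldots,\infty)$ lies in every $L_i$, and let $x$ be generic. After adding a constant to $y$, we have $y\geq x$ with equality in some coordinate $e$. By Lemma~\ref{lem:touch}(2), $e$ lies in every $B_i(x)$.

For the converse, call $e$ \emph{exposed} at $x\in\RR^{[n]}$ if some circuit $C$ of some $\mu_i$ has $C_e<\infty$ and $C_e+x_e<C_f+x_f$ for all $f\neq e$. This property persists when $x$ is perturbed slightly, and when coordinates other than $e$ are raised. If $x$ is generic, it implies $e\notin B_i(x)$, since the vector given by Lemma~\ref{lem:touch}(1) would violate the relation for $C$. Let
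\[
D=\{x\in\RR_{\geq0}^{[n]}\mid\text{every $e$ with $x_e>0$ is exposed at $x$}\}.
\]
This set contains $0$ and is closed under coordinatewise maxima. Its coordinatewise supremum $y\in\TT^{[n]}$ is therefore the limit of an increasing sequence in $D$.

We claim that $y$ lies in every $L_i$. Otherwise, for some circuit $C$, the sum $\bigoplus_fC_f\odot y_f$ has a unique finite minimum, say at $e$. Choose $\varepsilon>0$ and $x\in D$ with $C_e+y_e+\varepsilon<C_f+x_f$ for all $f\neq e$. Raising $x_e$ to $y_e+\varepsilon$ gives another point of $D$, contrary to the definition of $y$.

If the spaces do not meet, it follows that $y=(\infty,\ldots,\infty)$. Then some $x\in D$ has all coordinates positive, so every element is exposed at $x$. A generic vector $x'$ near $x$ has $\bigcap_iB_i(x')=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Let $k=\min_x|\bigcap_iB_i(x)|$. If $L(\xi)$ has codimension less than $k$, then $B_\xi(x)$ omits fewer than $k$ elements, so it intersects $\bigcap_iB_i(x)$ for every generic $x$. By Proposition~\ref{prop:meet}, $L(\xi)$ meets $\bigcap_iL_i$.

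Now choose $x$ such that $S=\bigcap_iB_i(x)$ has size $k$. The coordinate subspace on which the coordinates in $S$ are infinite has codimension $k$ and optimal basis $[n]\setminus S$. By the same proposition, it does not meet $\bigcap_iL_i$. Neither does any coordinate subspace contained in it.
\end{proof}

\subsection{Spans and Laplace expansions}\label{subsec:spans}

The span $\bigoplus_iL_i=\{y^1\oplus\cdots\oplus y^l\mid y^i\in L_i\}$ is finitely generated by Theorem~\ref{thm:facts}(2). It is therefore a finite union of polyhedra, each lying in a stratum $\RR^S\times\{\infty\}^{[n]\setminus S}$. Its \textbf{dimension} is the largest dimension of these polyhedra.

\begin{prop}\label{prop:dim}
We have $\dim\bigoplus_iL_i=\max_x|\bigcup_iB_i(x)|$.
\end{prop}

\begin{proof}
Let $x$ be generic, and put $U=\bigcup_iB_i(x)$. For each $e\in U$, Lemma~\ref{lem:touch}(1) gives a vector $y^e$ in the span with $y^e_e=x_e$ and $y^e_f>x_f$ for $f\neq e$. For small $c\in\RR^U$, the vector $\bigoplus_{e\in U}c_e\odot y^e$ has coordinates $x_e+c_e$ on $U$. Hence the span has dimension at least $|U|$.

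Conversely, let $P$ be a $d$-dimensional polytope in the span, contained in one stratum. Choose a $d$-set $U$ such that the projection of $P$ to $\RR^U$ has nonempty interior. Choose a generic $x$ whose restriction to $U$ lies in this interior, and whose other coordinates are smaller than all coordinates of all points of $P$. Then some $y\in P$ satisfies $y\geq x$ and agrees with $x$ on $U$. Write $y=\bigoplus_iy^i$ with $y^i\in L_i$. Every $y^i$ is at least $x$, and for each $e\in U$ some $i$ has $y^i_e=x_e$. Lemma~\ref{lem:touch}(2) gives $U\subseteq\bigcup_iB_i(x)$.
\end{proof}

\begin{defn}\label{def:laplace}
Let $U,I_1,\ldots,I_l\subseteq[n]$ satisfy $|I_i|\leq r_i$ and $\sum_i(r_i-|I_i|)=|U|$. The associated \textbf{Laplace expansion on $U$} is
\[
\Lambda(I_1,\ldots,I_l;U)=\bigoplus_{U=U_1\sqcup\cdots\sqcup U_l}\mu_1(I_1\cup U_1)\odot\cdots\odot\mu_l(I_l\cup U_l).
\]
The sum is over ordered partitions with $U_i\cap I_i=\emptyset$ and $|U_i|=r_i-|I_i|$; empty parts are allowed.
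\end{defn}

We will use Edmonds' theorem \cite{Edm70}: the intersection of two matroid base polytopes is the convex hull of the indicator vectors of the common bases.

\begin{prop}\label{prop:laplace}\
\begin{enumerate}
\item Let $x$ be generic, let $U_i\subseteq B_i(x)$ be pairwise disjoint sets with union $U$, and put $I_i=B_i(x)\setminus U_i$. Then $\Lambda(I_1,\ldots,I_l;U)$ does not vanish.
\item If a Laplace expansion on $U$ does not vanish, then $U\subseteq\bigcup_iB_i(x)$ for some generic $x$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The quantity $\sum_i\langle x,\be_{I_i\cup U_i'}\rangle$ is the same for all partitions $(U_i')$ in the sum. After subtracting it from every term, we see that $(U_i)$ is the unique minimizer.

(2) Let $(U_i)$ be the unique minimizing partition. On the $|U_i|$-subsets $S$ of $U$, define $\mu_i'(S)=\mu_i(I_i\cup S)$ if $S\cap I_i=\emptyset$, and $\mu_i'(S)=\infty$ otherwise. By \eqref{eq:exch}, these are valuated matroids on $U$. The point $\be_U=\sum_i\be_{U_i}$ lies in the relative interior of some face $\sum_iQ_i$ of their mixed subdivision, where $Q_i=Q((\mu_i')^z)$ and $z\in\RR^U$. Consider
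\[
P=\Big\{(q_1,\ldots,q_l)\in Q_1\times\cdots\times Q_l\ \Big|\ \sum_iq_i=\be_U\Big\}.
\]
This is the intersection of the base polytope of a direct sum of matroids with that of a partition matroid. By Edmonds' theorem, its vertices correspond to the partitions of $U$ into bases of the matroids $(\mu_i')^z$. Any such partition $(S_i)$ minimizes $\sum_i\mu_i'(S_i)-\langle z,\be_U\rangle$, so it equals $(U_i)$. Thus $P$ is the single point $(\be_{U_i})_i$.

The relative interior of a Minkowski sum is the sum of the relative interiors. Hence each vertex $\be_{U_i}$ lies in the relative interior of $Q_i$, and $Q_i$ is a point. So $U_i$ is the unique optimal basis of $\mu_i'$ at $z$, and at all nearby vectors.

Choose a generic $x\in\RR^{[n]}$ that is close to $z$ on $U$ and very negative elsewhere. For $e\in U_i$, let $y$ be the multiple of $C^*_{\mu_i}((I_i\cup U_i)\setminus e)$ with $y_e=x_e$. For $f\in U\setminus e$, either $y_f=\infty$ or
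\[
y_f=\mu_i'(U_i\setminus e\cup f)-\mu_i'(U_i)+x_e>x_f.
\]
For $f\notin U$ we have $y_f>x_f$ by the choice of $x$. Lemma~\ref{lem:touch}(2) gives $e\in B_i(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Combine Propositions~\ref{prop:dim} and \ref{prop:laplace}. The Grassmann formula follows from (i), (ii), and the identity $|A\cap B|+|A\cup B|=|A|+|B|$.
\end{proof}

\section{Incidence of valuated flag matroids}\label{sec:incidence}

We prove Theorem~\ref{thm:A} in \S\ref{subsec:pairs}. In \S\ref{subsec:position} we show that every relative position comes from an alternating sign matrix, and in \S\ref{subsec:construction} we construct flags in every such position.

\subsection{Pairs of valuated matroids}\label{subsec:pairs}

Put
\[
\kappa(\mu,\nu)=\min_x|B_\mu(x)\cap B_\nu(x)|,
\]
where $x$ ranges over generic vectors. Equivalently, $\kappa(\mu,\nu)$ is the least number of coordinates equal to $2$ in a vertex of the mixed subdivision. We show that each condition of Theorem~\ref{thm:A} is equivalent to $\kappa(\mu,\nu)\geq k$, so this agrees with the definition in the introduction.

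\begin{proof}[Proof of Theorem~\ref{thm:A}]
For (d) and (e), the equivalence is Theorem~\ref{thm:B}.

\emph{Condition (a).} The sum \eqref{eq:IP} is the Laplace expansion $\Lambda(I,\emptyset;J)$, and $|J|=r+s-k+1$. If it does not vanish, Proposition~\ref{prop:laplace}(2) gives $\kappa(\mu,\nu)<k$. Conversely, suppose $A=B_\mu(x)$ and $B=B_\nu(x)$ satisfy $|A\cap B|<k$. Choose a $t$-subset $X\subseteq A\setminus B$. By Proposition~\ref{prop:laplace}(1), the sum with $I=A\setminus X$ and $J=B\cup X$ does not vanish. Note that if $|A\cap B|=k-1$, then $I=A\cap B\subseteq J$.

\emph{Condition (a$'$).} If $\kappa(\mu,\nu)\geq k$, then (a) holds and $B_\mu(x)\cap B_\nu(x)$ contains a common independent set of size $k$. Conversely, assume (a$'$), and let $S$ be such a set. A generic $x$ near a large multiple of $\be_S$ has $S\subseteq B_\mu(x)\cap B_\nu(x)$. So some vertex $\be_A+\be_B$ of the subdivision has $|A\cap B|\geq k$.

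An edge of the subdivision is a sum of two matroid polytopes, each a point or a segment parallel to the same vector $\be_f-\be_e$. Along the edge, each of $A$ and $B$ either stays fixed or has $e$ replaced by $f$. Thus $|A\cap B|$ changes by at most one. The graph of the subdivision is connected, so if $\kappa(\mu,\nu)<k$, some vertex has $|A\cap B|=k-1$. As noted above, this gives a non-vanishing sum with $I\subseteq J$, contradicting (a$'$).

\emph{Condition (b).} The finite terms of the sums \eqref{eq:IP} correspond to the triples $(A,B,X)$ in (b), through $I=A\setminus X$ and $J=B\cup X$. The other terms of the same sum are indexed by the sets $(X\setminus X')\cup Y$. So (b) says that no finite term is the unique minimum of its sum, which is (a).

\emph{Condition (c).} The vertices of the subdivision are the vertices of its faces. Hence $\kappa(\mu,\nu)$ is the minimum of $\kappa(M',N')$ over all faces $Q(M')+Q(N')$. The circuit relations show that the infinite coordinates of a vector in $L(M')$ form a flat of $M'$. They also show that the vector equal to $\infty$ on a flat and $0$ elsewhere lies in $L(M')$. Thus $L(M')\cap L(N')$ meets the coordinate subspace defined by $S$ exactly when $S$ lies in a common proper flat. Now apply Theorem~\ref{thm:B}(i) to $M'$ and $N'$.
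\end{proof}

\begin{rem}\label{rem:flagcase}
Let $k=r\leq s$. Then (a) gives the incidence-Pl\"ucker relations of \cite{BEZ21}, and (b) is \eqref{eq:exch}. An independent $(r-1)$-set of $M'$ lies in only one proper flat of $M'$. So (c) says that every hyperplane of $M'$ is a flat of $N'$, that is, $(M',N')$ is a flag matroid. Similarly, the vectors of $L(\mu)$ that are infinite on an independent $(r-1)$-set $I$ are the multiples of $C^*_\mu(I)$. So (d), tested on coordinate subspaces, says that $L(\mu)\subseteq L(\nu)$.
\end{rem}

\begin{rem}
The sums \eqref{eq:IP} have the following geometric origin. Let $V,V'\subseteq\kk^{[n]}$ have Pl\"ucker coordinates $p$ and $q$. We have $\dim(V\cap V')\geq k$ exactly when, for each $(k-1)$-set $I$ independent in the matroid of $V$, the $t$-dimensional space of vectors of $V$ that are zero on $I$ intersects $V'$ nontrivially. Taking exterior products turns this into the equations $\sum_X\pm\,p_{I\cup X}\,q_{J\setminus X}=0$.
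\end{rem}

\begin{cor}\label{cor:short}
Valuated matroids of increasing positive ranks form a valuated flag matroid if and only if each consecutive pair has a nested pair of bases and satisfies the incidence-Pl\"ucker relations indexed by $I\subseteq J$.
\end{cor}

\begin{proof}
Apply (a$'$) to consecutive pairs, with $k$ the smaller rank. Quotients compose by Theorem~\ref{thm:facts}(3).
\end{proof}

A real function on the bases of a matroid is a valuated matroid once it satisfies the three-term Pl\"ucker relations \cite[Theorem 6.4]{Mur03}. So the flag Dressian of any flag matroid is cut out by these and the incidence relations with $I\subseteq J$.

\begin{cor}
We have $\kappa(\mu,\xi)\geq\kappa(\mu,\nu)+\kappa(\nu,\xi)-\rk\nu$. In particular, tropical linear subspaces of ranks $r$ and $r'$ in a tropical linear space of rank $s$ have an intersection of rank at least $r+r'-s$.
\end{cor}

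\begin{proof}
Intersect the subsets $B_\mu(x)\cap B_\nu(x)$ and $B_\nu(x)\cap B_\xi(x)$ of $B_\nu(x)$. For the second statement, use Lemma~\ref{lem:touch} and Theorem~\ref{thm:B}(i).
\end{proof}

\subsection{Relative position of flags}\label{subsec:position}

\begin{prop}\label{prop:isASM}
The relative position of two valuated flag matroids on $[n]$ is the restriction of the corner sum array of an alternating sign matrix.
\end{prop}

\begin{proof}
Let $x$ be generic. By Lemma~\ref{lem:touch}, the sets $B_{\mu_i}(x)$ form a chain, and so do the sets $B_{\nu_j}(x)$. Refine these to maximal chains $(A_i)$ and $(B_j)$ of subsets of $[n]$. The array $(|A_i\cap B_j|)$ satisfies \eqref{eq:corner}; it is the corner sum array of a permutation matrix. The entrywise minimum of these arrays over all $x$ also satisfies \eqref{eq:corner}, and it restricts to the relative position.
\end{proof}

\begin{rem}
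Ordered by reverse comparison of corner sums, alternating sign matrices form the MacNeille completion of the Bruhat order \cite{LS96}. The proof shows that the relative position of two complete flags is the join, in this lattice, of the permutations seen at the vertices of their mixed subdivision. Applying Theorem~\ref{thm:A} to each pair of constituents characterizes the pairs whose position is at most a given matrix. For a permutation matrix, this is the tropical form of an arbitrary Schubert condition.
\end{rem}

\subsection{Every alternating sign matrix occurs}\label{subsec:construction}

Assume $n\geq2$. Put
\[
c_m=n^{2m},\qquad\gamma_e=\sum_{m=e}^{n-1}c_m,\qquad h_S(m)=|S\cap[m]|.
\]
Thus $\gamma_1>\cdots>\gamma_n=0$. Given real numbers $\lambda(a,m)$ for $1\leq a\leq m\leq n-1$, define a function on subsets $S=\{f_1<\cdots<f_j\}$ of $[n]$ by
\begin{equation}\label{eq:Phi}
\Phi_\lambda(S)=\sum_{m=1}^{n-1}c_m\sum_{a=1}^{h_S(m)}\lambda(a,m)=\sum_{a=1}^j\sum_{m=f_a}^{n-1}c_m\lambda(a,m).
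\end{equation}
The following is a special case of the theory of laminar convex functions \cite[\S6.3]{Mur03}.

\begin{lem}\label{lem:laminar}
If $\lambda(a,m)$ is weakly increasing in $a$, then the restrictions of $\Phi_\lambda$ to $\binom{[n]}0,\ldots,\binom{[n]}n$ form a complete valuated flag matroid.
\end{lem}

\begin{proof}
We check \eqref{eq:exch} for $|I|\leq|J|$ and $e\in I\setminus J$. Put $D=h_I-h_J$, so that $D(0)=0$, $D(n)\leq0$, and $D(e)=D(e-1)+1$.

If $D(e)>0$, let $f>e$ be least with $D(f)\leq0$. Then $f\in J\setminus I$, and $D>0$ on $[e,f-1]$. Exchanging $e$ and $f$ lowers $h_I$ and raises $h_J$ by one on this interval, and changes nothing else. The $m$-th term of $\Phi_\lambda(I)+\Phi_\lambda(J)$ changes by
\[
c_m\big(\lambda(h_J(m)+1,m)-\lambda(h_I(m),m)\big)\leq0.
\]
If $D(e)\leq0$, let $f<e$ be greatest with $D(f-1)\geq0$. Then $f\in J\setminus I$, and $D<0$ on $[f,e-1]$. The same computation applies with $I$ and $J$ interchanged.
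\end{proof}

Let $\bmu$ be the flag given by the array $(a,m)\mapsto a$. Fix an alternating sign matrix with monotone triangle $(T_j)$, and let $\bnu$ be the flag given by
\begin{equation}\label{eq:lambda}
\lambda(a,m)=T_{n-1-m+a}(a).
\end{equation}
This array is weakly increasing in $a$ by \eqref{eq:interlace}, so Lemma~\ref{lem:laminar} applies. Both flags have uniform underlying matroids.

\begin{thm}\label{thm:construction}
For all $i$ and $j$, we have $\kappa(\mu_i,\nu_j)=|T_j\cap[i]|$.
\end{thm}

\begin{proof}
We may assume $1\leq i,j\leq n-1$. Put $k=|T_j\cap[i]|$.

\emph{The lower bound.} We compare $\nu_j$, at each generic point, with a valuated matroid that can be realized together with $\mu_i$. For $R=\{\rho_1<\cdots<\rho_d\}\subseteq[n]$, let $V_R\subseteq\kk^{[n]}$ be spanned by the vectors $(\tau^{\rho\gamma_e})_{e\in[n]}$ for $\rho\in R$. By the rearrangement inequality, each maximal minor has a unique term of least valuation. Hence $\theta_R=\mu(V_R)$ has rank $d$ and is given by
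\[
\theta_R(\{f_1<\cdots<f_d\})=\sum_a\rho_a\gamma_{f_a}.
\]
In particular, $\theta_{[i]}=\mu_i$.

Let $x$ be generic for $\nu_j$ and all the $\theta_R$. Write $B=B_{\nu_j}(x)=\{b_1<\cdots<b_j\}$, and define
\[
j_a=\max(j,\ n-1-b_a+a),\qquad\rho_a=T_{j_a}(a)\qquad(1\leq a\leq j).
\]
By \eqref{eq:interlace}, $T_{j'}(a)$ is weakly decreasing in $j'$. Since $j_a\geq j$, we get $\rho_a\leq T_j(a)$. Since $b_a-a$ is weakly increasing in $a$, we have $j_{a+1}\leq j_a$, and therefore
\[
\rho_{a+1}\geq T_{j_a}(a+1)>T_{j_a}(a)=\rho_a.
\]
Thus $R=\{\rho_1,\ldots,\rho_j\}$ has $j$ elements, and $|R\cap[i]|\geq k$.

For $a\leq m<n-j+a$, the index $n-1-m+a$ in \eqref{eq:lambda} is at least $j_a$ if $m<b_a$, and at most $j_a$ if $m\geq b_a$. Consequently
\[
\lambda(a,m)\leq\rho_a\ \text{ if }m<b_a,\qquad\lambda(a,m)\geq\rho_a\ \text{ if }m\geq b_a.
\]
For any $j$-set $S=\{f_1<\cdots<f_j\}$, both $f_a$ and $b_a$ lie in $[a,n-j+a]$. The second expression in \eqref{eq:Phi} now gives
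\[
\nu_j(S)-\nu_j(B)\leq\sum_a\rho_a(\gamma_{f_a}-\gamma_{b_a})=\theta_R(S)-\theta_R(B).
\]
It follows that $B_{\theta_R}(x)=B$. The space $V_{R\cap[i]}$ lies in both $V_R$ and $V_{[i]}$. By Theorem~\ref{thm:facts}(4) and Lemma~\ref{lem:touch}, its optimal basis lies in $B\cap B_{\mu_i}(x)$. This basis has at least $k$ elements, so $\kappa(\mu_i,\nu_j)\geq k$.

\emph{The upper bound.} We may assume $k<\min(i,j)$. We show that condition (b) of Theorem~\ref{thm:A} fails with $k+1$ in place of $k$, for which $t=i-k$. Since $[i]\setminus T_j\subseteq[n]\setminus T_j$, we have $i-k\leq n-j$. Take
\[
X=[i-k],\qquad A=X\cup\{n-j+1,\ldots,n-j+k\},\qquad B=\{n-j+1,\ldots,n\}.
\]
Then $|A|=i$, $|B|=j$, and $A\setminus B=X$. Let $X'\subseteq X$ and $Y\subseteq B\setminus A$ be nonempty and of equal size. Exchanging them lowers $h_A$ and raises $h_B$ by the function $\delta=h_{X'}-h_Y$, which is nonnegative.

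Put $m_0=\max Y-1$. Then $\delta(m_0)=1$, and $\delta(m)=0$ for $m>m_0$. We can write $m_0=n-j+a$ with $k\leq a<j$, so that $h_A(m_0)=i$ and $h_B(m_0)=a$. In the first expression of \eqref{eq:Phi}, the $m_0$-th term of $\mu_i(A)+\nu_j(B)$ changes by
\[
c_{m_0}\big(\lambda(a+1,m_0)-i\big)=c_{m_0}\big(T_j(a+1)-i\big)\geq c_{m_0},
\]
because only $k$ elements of $T_j$ are at most $i$. For $m<m_0$, the $m$-th term of $\nu_j$ does not decrease, and that of $\mu_i$ decreases by at most $\binom n2c_m$. Since
\[
\binom n2\sum_{m<m_0}c_m<\frac{n(n-1)}{2(n^2-1)}\,c_{m_0}<c_{m_0},
\]
every exchange strictly increases $\mu_i(A)+\nu_j(B)$. So (b) fails, and $\kappa(\mu_i,\nu_j)\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The case $n=1$ is trivial. For $n\geq2$, combine Proposition~\ref{prop:isASM} with Theorem~\ref{thm:construction} and \eqref{eq:interlace}. For partial flags, keep only the constituents of $\bmu$ and $\bnu$ that have the required ranks.
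\end{proof}

\section{Realizability and common subspaces}\label{sec:real}

A common quotient of rank $k$ forces $\kappa\geq k$, by Lemma~\ref{lem:touch}. We give an example on six elements where the converse fails, and then deduce Theorem~\ref{thm:D}.

\subsection{Two planes with no common line}

The obstruction in this example is adapted from Shitov's $6\times6$ matrix whose tropical and Kapranov ranks differ \cite{Shi10}.

\begin{eg}\label{eg:planes}
On the ground set $\{1,2,3,1',2',3'\}$, let $\mu_0$ and $\nu_0$ be realized by the subspaces $\{(v,v)\}$ and $\{(v,vC)\}$, where $v\in\kk^3$ is a row vector and
\[
C=\begin{pmatrix}1&\tau^3&\tau^2\\\tau^2&1&\tau^2\\\tau^2&\tau^2&1\end{pmatrix}.
\]
Every vector of $Z=L(\mu_0)\cap L(\nu_0)$ has the form $(y,y)$ with $y\in\TT^3$. Let $\{a,b,c\}=\{1,2,3\}$. If $y_b=\infty$, then the identity $(vC)_b=v_b+C_{ab}v_a+C_{cb}v_c$ forces $y_a+\val C_{ab}=y_c+\val C_{cb}$. Hence $y$ is a tropical multiple of $p^b$, where
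\[
p^1=(\infty,2,2),\qquad p^2=(2,\infty,3),\qquad p^3=(2,2,\infty).
\]
Conversely, take $v_b=0$, $v_a=C_{cb}$, and $v_c=-C_{ab}$. Then $(vC)_b=0$. The other two entries of $vC$ have the same valuations as those of $v$, because they are altered by terms of valuation at least $4$. So $(p^b,p^b)\in Z$.

Thus $Z$ meets every coordinate hyperplane, and $\kappa(\mu_0,\nu_0)\geq2$ by Theorem~\ref{thm:B}(i). The tropical determinant of $p^1,p^2,p^3$ has exactly two finite terms, equal to $6$ and $7$. By Theorem~\ref{thm:B}(ii), the vectors $(p^b,p^b)$ span a set of dimension $3$. A tropical linear space of rank $2$ inside $Z$ would meet every coordinate hyperplane, and so contain all three vectors. As it has dimension $2$, no such space exists.
\end{eg}

\subsection{The range of common subspaces}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose $\kappa(\mu,\nu)\geq k$. If $k=1$, a common vector of $L(\mu)$ and $L(\nu)$ other than $(\infty,\ldots,\infty)$ is a common quotient of rank one. If $k=\min(r,s)$, one of $\mu$ and $\nu$ is a quotient of the other by Remark~\ref{rem:flagcase}. Neither case uses realizability.

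Next let $k\leq r+s-n+1$, and let $V$ and $V'$ realize $\mu$ and $\nu$. It suffices to arrange that $\dim(V\cap V')\geq k$, since any $k$-dimensional subspace of $V\cap V'$ then gives a common quotient. This is automatic if $k\leq r+s-n$, so assume $k=r+s-n+1$. The duals $\mu^*$ and $\nu^*$, where $\mu^*(B)=\mu([n]\setminus B)$, are realized by $V^\perp$ and $V'^\perp$. Since $B_{\mu^*}(-x)=[n]\setminus B_\mu(x)$, we have
\[
\kappa(\mu^*,\nu^*)=\kappa(\mu,\nu)+n-r-s\geq1.
\]
By Proposition~\ref{prop:meet} and Theorem~\ref{thm:facts}(4), there are nonzero vectors $v\in V^\perp$ and $v'\in V'^\perp$ with $\val(v)=\val(v')$. A diagonal matrix with entries of valuation zero carries $v'$ to $v$. Applying it to $V'^\perp$ does not change the valuated matroid, so we may assume $v=v'$. Then $\dim(V+V')\leq n-1$, and $\dim(V\cap V')\geq k$.

Finally, suppose (ii) fails, so that $k\geq2$, $r,s\geq k+1$, and $n\geq r+s-k+2$. Enlarge the pair of Example~\ref{eg:planes} by adding
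\begin{itemize}
\item a set $W$ of $k-2$ common coloops,
\item $r-k-1$ elements that are coloops of the first valuated matroid and loops of the second,
\item $s-k-1$ elements that are loops of the first and coloops of the second, and
\item $n-(r+s-k+2)$ common loops.
\end{itemize}
The resulting valuated matroids $\mu$ and $\nu$ are realizable, have ranks $r$ and $s$ on $n$ elements, and satisfy $\kappa(\mu,\nu)=\kappa(\mu_0,\nu_0)+k-2\geq k$. Omitting coordinates that are identically $\infty$, we have $L(\mu)\cap L(\nu)=Z\times\TT^W$.

Suppose this set contains $L(\theta)$, where $\theta$ has rank $k$. By Theorem~\ref{thm:B}, $L(\theta)$ has dimension $k$ and meets every coordinate subspace of codimension $k-1$. Using the subspace defined by $W\cup\{b\}$, we find that $L(\theta)$ contains $(p^b,p^b)$, extended by $\infty$, for $b=1,2,3$. Using the subspace defined by $(W\setminus w)\cup\{1,2\}$, we find that it contains a vector whose only finite coordinate is $w$, for each $w\in W$. These $k+1$ vectors span a set of dimension $k+1$, a contradiction.
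\end{proof}

\begin{thebibliography}{JLLO23}
\footnotesize

\bibitem[AGG12]{AGG12} M. Akian, S. Gaubert, and A. Guterman. Tropical polyhedra are equivalent to mean payoff games. \emph{Internat. J. Algebra Comput.} 22 (2012).

\bibitem[BEW24]{BEW24} J. Boretsky, C. Eur, and L. Williams. Polyhedral and tropical geometry of flag positroids. \emph{Algebra Number Theory} 18 (2024).

\bibitem[BEZ21]{BEZ21} M. Brandt, C. Eur, and L. Zhang. Tropical flag varieties. \emph{Adv. Math.} 384 (2021), 107695.

\bibitem[BLS26]{BLS26} M.-C. Brandenburg, G. Loho, and B. Smith. Quotients of M-convex sets and M-convex functions. \emph{Comb. Theory} 6 (2026).

\bibitem[CDI+25]{CDI25} C.-W. Chang, M. Dupraz, H. Iriarte, D. Jensen, D. Karp, S. Payne, and J. Wang. Tropical linear series and matroids. arXiv:2508.20062.

\bibitem[DSS05]{DSS05} M. Develin, F. Santos, and B. Sturmfels. On the rank of a tropical matrix. In \emph{Combinatorial and Computational Geometry}, MSRI Publ. 52, 2005.

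\bibitem[Edm70]{Edm70} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970.

\bibitem[Eur26]{Eur26} C. Eur. Partial flags of tropical linear spaces may not complete. arXiv:2611.23785.

\bibitem[GP18]{GP18} D. Grigoriev and V. Podolskii. Tropical effective primary and dual Nullstellens\"atze. \emph{Discrete Comput. Geom.} 59 (2018).

\bibitem[Haq12]{Haq12} M. M. Haque. Tropical incidence relations, polytopes, and concordant matroids. arXiv:1211.2841.

\bibitem[JL24]{JL24} M. Jarra and O. Lorscheid. Flag matroids with coefficients. \emph{Adv. Math.} 436 (2024), 109396.

\bibitem[JLLO23]{JLLO23} M. Joswig, G. Loho, D. Luber, and J. A. Olarte. Generalized permutahedra and positive flag Dressians. \emph{Int. Math. Res. Not.} (2023).

\bibitem[LS96]{LS96} A. Lascoux and M.-P. Sch\"utzenberger. Treillis et bases des groupes de Coxeter. \emph{Electron. J. Combin.} 3 (1996).

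\bibitem[MS15]{MS15} D. Maclagan and B. Sturmfels. \emph{Introduction to Tropical Geometry}. Amer. Math. Soc., 2015.

\bibitem[MT01]{MT01} K. Murota and A. Tamura. On circuit valuation of matroids. \emph{Adv. in Appl. Math.} 26 (2001).

\bibitem[Mur96]{Mur96} K. Murota. Valuated matroid intersection I: optimality criteria. \emph{SIAM J. Discrete Math.} 9 (1996).

\bibitem[Mur03]{Mur03} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem[Ola23]{Ola23} J. A. Olarte. Positivity for partial tropical flag varieties. arXiv:2302.10171.

\bibitem[Rin13]{Rin13} F. Rinc\'on. Local tropical linear spaces. \emph{Discrete Comput. Geom.} 50 (2013).

\bibitem[RR86]{RR86} D. P. Robbins and H. Rumsey, Jr. Determinants and alternating sign matrices. \emph{Adv. Math.} 62 (1986).

\bibitem[Shi10]{Shi10} Y. Shitov. Example of a 6-by-6 matrix with different tropical and Kapranov ranks. arXiv:1012.5507.

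\bibitem[Spe08]{Spe08} D. E. Speyer. Tropical linear spaces. \emph{SIAM J. Discrete Math.} 22 (2008).

\bibitem[Wan24]{Wan24} J. Wang. Lorentzian polynomials and the incidence geometry of tropical linear spaces. arXiv:2412.12059.

\end{thebibliography}

\end{document}
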